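\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\PP{{\mathcal P}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\RRR{{\mathbb R}}
\newcommand\cl{\mathrm{cl}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}
\newcommand\eop{\hfill$\Box$\par}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}%
{\end{itemize}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{{\bf Proof.}}{\eop\medskip}
\newenvironment{proofof}[1]{\medskip \textbf{Proof of #1.}}{\eop\medskip}

\begin{document}

\title{Normal Locally Compact Linearly Lindel\"of Spaces\footnote{%
2020 Mathematics Subject Classification:
Primary 54D20, 54A35; Secondary 54D15, 54D45, 03E35.
Key Words and Phrases: linearly Lindel\"of, Dowker space, locally compact,
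forcing.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
It is consistent that some normal locally compact Hausdorff space of weight
$\aleph_\omega$ is linearly Lindel\"of without being Lindel\"of.
By a theorem of Nyikos, the existence of such a space is therefore
independent of ZFC, granted large cardinals.
\end{abstract}

\noindent
This note establishes the following.

\begin{theorem}
\label{thm-main}
If ZFC is consistent, then so is ZFC $+$ CH together with the existence of a
zero-dimensional compact Hausdorff space $K$ and a point $\infty \in K$
such that, for $X = K \setminus \{\infty\}$:
\begin{itemizz}
\item[1.] $\chi(\infty,K) = w(K) = \aleph_\omega$.
\item[2.] If $\kappa$ is regular and uncountable, then every
$\kappa$-sequence in $X$ has $\kappa$ many terms in one compact subset of $X$.
\item[3.] $X$ is normal.
\end{itemizz}
\end{theorem}

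Here $\chi$ and $w$ denote character and weight. A space is
\textit{linearly Lindel\"of} if each open cover which is well-ordered by
inclusion has a countable subcover. Arhangel'skii and Buzyakova \cite{AB}
observed that (1) and (2) make the locally compact space $X$ linearly
Lindel\"of and not Lindel\"of. Kunen \cite{KUN1} gave the first locally
compact example, and in \cite{KUN2} he obtained (1) and (2) in ZFC; the value
$\aleph_\omega$ cannot be lowered. What is new here is (3).

Linearly Lindel\"of spaces which are not Lindel\"of go back to
Mi\v s\v cenko \cite{MIS}. Whether one of them can be normal is an old
problem, listed for instance by Rudin \cite{RUD} and by Hru\v s\'ak and
Moore \cite{HM}. Such a space cannot be countably paracompact, so it is a
Dowker space. We know of no published normal example, locally compact or not,
under any axioms. In the other direction, Nyikos showed that, relative to
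large cardinals, it is consistent that all locally compact normal linearly
Lindel\"of spaces are Lindel\"of; see the Oxford problems in \cite{PEARL},
and also \cite{EN}. Theorem \ref{thm-main} supplies the other half of the
independence. We do not settle whether ZFC yields a normal example when
local compactness is dropped.

Our $K$ will be a closed set in a Cantor cube. We identify $\PP(a)$ with
$2^a$ and use the following terminology.

\begin{definition}
A \emph{family on} $a$ is a closed set $Z \subseteq \PP(a)$ with
$\emptyset \in Z$. We write $Z^+ = Z \setminus \{\emptyset\}$.
For $w \in a$ and $b \subseteq a$, let
\[
U_w = \{x \in Z : w \in x\}, \qquad U_b = \bigcup_{w \in b} U_w, \qquad
Z \res b = \{x \cap b : x \in Z\}.
\]
The set $b$ \emph{covers} $Z$ if $U_b = Z^+$, and $b$ is \emph{sealed} in $Z$
if $U_b$ is closed in $Z^+$.
\end{definition}

Each $U_w$ is compact and open. So $b$ is sealed in $Z$ iff for every
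$w \in a$ there is a finite $s \subseteq b$ such that
\[
\forall x \in Z \; [\, w \in x \ \wedge\ x \cap b \ne \emptyset
\ \to\ x \cap s \neq \emptyset \,] . \tag{$*$}
\]
A set which covers $Z$ is sealed, as is the union of two sealed sets, and a
set sealed in $Z$ is sealed in every subfamily. Applying $(*)$ twice gives,
for $b \subseteq c \subseteq a$:
\[
\text{if $b$ is sealed in $Z \res c$ and $c$ is sealed in $Z$,
then $b$ is sealed in $Z$.} \tag{$**$}
\]
Whether $b$ is sealed depends only on the finite sets $Z \res s$, for $s$
finite. By compactness, the same is true of an inclusion
$U_c \subseteq U_b$. These properties are thus preserved when a family is
reinterpreted in a larger model.

Let $\lambda = \omega_\omega$. Split $\lambda$ into the \textit{levels}
$\Lambda_0 = \omega_1$ and $\Lambda_m = \omega_{m+1} \setminus \omega_m$ for
$m \geq 1$, so that $|\Lambda_m| = \aleph_{m+1}$. If $K$ is a family on
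$\lambda$, put
\[
K_0 = K, \qquad K_{m+1} = \{x \in K_m : x \cap \Lambda_m = \emptyset\},
\qquad X_m = K_m \setminus K_{m+1}.
\]
Then $X = K^+$ is the union of the $X_m$. Call a subset of $X$ \textit{small}
if it lies in a $\sigma$-compact subset of $X$; equivalently, if it lies in
$U_I$ for some countable $I$.

\begin{lemma}
\label{lemma-properties}
Let $K$ be a family on $\lambda$, and assume that for every $m < \omega$:
\begin{itemizz}
\item[A.] If $I \subseteq \lambda$ and $|I| \le \aleph_m$, then some
$y \in X_m$ is disjoint from $I$.
\item[B.] If $I \subseteq \lambda$ and $|I| \le \aleph_m$, then some
$J \supseteq I$ is sealed in $K_m$ and has $U_J \cap K_m$ $\sigma$-compact.
If $I \subseteq \Lambda_m$, we may take $J \subseteq \Lambda_m$.
\item[C.] If $F \subseteq X_m$ is not small, then there is an
$I \subseteq \lambda$ with $|I| \le \aleph_{m+1}$ such that every
$y \in K_{m+1}$ disjoint from $I$ is in $\cl(F)$.
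\end{itemizz}
Then $K$ and $\infty = \emptyset$ satisfy (1)--(3) of Theorem \ref{thm-main}.
\end{lemma}
\begin{proof}
Clearly $w(K) \le \aleph_\omega$. The sets $K \setminus U_s$, for $s$ finite,
form a base at $\emptyset$. A local base of size at most $\aleph_m$ would
therefore give a set of size at most $\aleph_m$ covering $K$, against (A).
This proves (1).

For (2), let $\langle x_\alpha : \alpha < \kappa \rangle$ be given. We may
assume that $F = \{x_\alpha : \alpha < \kappa\}$ lies in a single $X_m$.
Choose $w_\alpha \in x_\alpha \cap \Lambda_m$. We are done if $F$ is small.
We are also done if $\kappa > \aleph_{m+1}$, since then $\kappa$ many
$w_\alpha$ coincide. In the remaining case, (C) and (A) give a
$y \in X_{m+1} \cap \cl(F)$. Fix $w \in y$. Suppose that
$x_\alpha \in U_w$ for fewer than $\kappa$ many $\alpha$. Then
$I = \{w_\alpha : x_\alpha \in U_w\}$ has size at most $\aleph_m$, so it is
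contained in a $J \subseteq \Lambda_m$ which is sealed in $K_m$. Now
$y \in \cl(F \cap U_w)$ and $F \cap U_w \subseteq U_J$, so $y \in U_J$.
But $y \cap \Lambda_m = \emptyset$, a contradiction.

For (3), let $F,F'$ be disjoint closed subsets of $X$. If neither is small,
fix $m,m'$ such that $F \cap X_m$ and $F' \cap X_{m'}$ are not small, and get
$I,I'$ from (C). For $k > m,m'$, (A) gives a $y \in X_k$ disjoint from
$I \cup I'$, and then $y \in F \cap F'$, which is impossible. So one of them,
say $F$, is small. By (B) with $m = 0$, it lies in a clopen $\sigma$-compact
subspace $H$ of $X$. As $H$ is normal, we can separate $F$ from $F' \cap H$
in $H$, and hence $F$ from $F'$ in $X$.
\end{proof}

Property (C) is modeled on the finally dense (HFD) sets of Hajnal and
Juh\'asz; see \cite{JUH}. Deriving normality from the fact that large closed
sets always meet is familiar from Ostaszewski's space \cite{OST}.
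We obtain (A)--(C) by forcing.

\begin{lemma}
\label{lemma-model}
Assume GCH. Some forcing extension, which adds no $\omega$-sequences of
ordinals and preserves every $\aleph_n$, contains a family $K$ on $\lambda$
satisfying (A)--(C).
\end{lemma}

\begin{proofof}{Theorem \ref{thm-main}}
Apply Lemma \ref{lemma-properties} in the extension given by
Lemma \ref{lemma-model}. CH holds there because no reals are added.
\end{proofof}

The rest of the paper proves Lemma \ref{lemma-model}, so assume GCH in the
ground model $V$. The idea is to approximate each $X_k$ by pieces of weight
at most $\aleph_k$, and to attach it generically to $K_{k+1}$. As in the usual
forcing for a Kurepa tree, a condition also makes a promise about the
coordinates it has mentioned: on those coordinates, every new point of $X_k$
must look like a point of $K_{k+1}$. General facts on projections and
quotients of posets can be found in \cite{CUM}.

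\begin{definition}
\label{def-poset}
Fix $m < \omega$. A \emph{diagram} is a sequence
$p = \langle a_k, L_k : m \le k < \omega \rangle$ such that:
\begin{itemizz}
\item[P1.] $a_k \subseteq a_{k+1} \subseteq \lambda$ and $|a_k| \le \aleph_k$.
\item[P2.] $L_k$ is a family on $a_k$, every $x \in L_k^+$ has
$\min x \in \Lambda_k$, and some countable subset of $a_k \cap \Lambda_k$
covers $L_k$.
\end{itemizz}
Put $Z_k = \bigcup_{l \ge k} L_l \res a_k$, and use a superscript $p$ when
necessary. Let $\PPP_m$ be the set of diagrams which also satisfy:
\begin{itemizz}
\item[P3.] $a_j$ is sealed in $L_k$ whenever $m \le j \le k$.
\end{itemizz}
For diagrams $p,q$, write $q \le p$ if for all $k \ge m$ we have
$a^p_k \subseteq a^q_k$ and:
\begin{itemizz}
\item[O1.] $L^p_k \;\subseteq\; L^q_k \res a^p_k \;\subseteq\; Z^p_k$.
\item[O2.] $a^p_k$ is sealed in $L^q_k$.
\end{itemizz}
Finally, $\PPP = \PPP_0$.
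\end{definition}

An ordinal in $\Lambda_l$ belongs to no member of $L_n$ for $n > l$, so each
ordinal occurs in only finitely many of the $L_n$. It follows that $Z_k$ is
closed, and that a subset of $a_k$ which is sealed in all the $L_l$, $l \ge k$,
is sealed in $Z_k$. Note also that $Z_k = L_k \cup Z_{k+1} \res a_k$, and that
the members of $Z_k$ which meet $\Lambda_k$ are exactly those of $L_k^+$.

\begin{lemma}
\label{lemma-basic}
Let $p \in \PPP_m$, let $q \le p$ be a diagram, and let $k \ge m$.
\begin{itemizz}
\item[1.] $Z^q_k \res a^p_k = Z^p_k$.
\item[2.] $a^p_k$ is sealed in $L^q_l$ for all $l \ge k$, and hence in $Z^q_k$.
\item[3.] Some countable subset of $a^p_k$ covers $Z^p_k$, and
$a^p_k \cap \Lambda_k$ is sealed in $Z^p_k$.
\end{itemizz}
\end{lemma}
\begin{proof}
By (O1), $Z^q_k \res a^p_k$ lies between $\bigcup_{l \ge k} L^p_l \res a^p_k$
and $\bigcup_{l \ge k} Z^p_l \res a^p_k$, and both of these equal $Z^p_k$.

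For (2), $a^p_k$ is sealed in $Z^p_l$ by (P3), and so in the subfamily
$L^q_l \res a^p_l$. Now use (O2) and $(**)$.

For (3), $U_{a^p_k}$ is closed in each of the $\sigma$-compact spaces
$(L^p_l)^+$, $l \ge k$, so it is covered there by countably many $U_w$ with
$w \in a^p_k$. The last assertion holds because $L^p_k$ is closed.
\end{proof}

By (1), (2) and $(**)$, the relation $\le$ is transitive on $\PPP_m$.
We record two more simple facts.

First, a diagram $q$ can be \textit{padded}: leave the $L_k$ alone, and enlarge
the $a_k$ in any way which respects (P1) and puts into $a_m$ a countable set
covering all the $L_k$. The result is in $\PPP_m$, and it is $\le p$ whenever
$q \le p$. In particular, if $|I| \le \aleph_k$, then the conditions with
$I \subseteq a_k$ are dense.

Second, let $\pi_m(p) \in \PPP_m$ be the part of $p \in \PPP$ with indices
$k \ge m$. If $t \le \pi_m(p)$ in $\PPP_m$, then replacing $\pi_m(p)$ by $t$
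in $p$ gives a diagram below $p$, which satisfies (P3) by
Lemma \ref{lemma-basic}(2). So $\pi_m$ is a projection.

The delicate point in taking lower bounds is that $L_k^+$ must remain
$\sigma$-compact after uncountably many steps. We deal with it as one does
when forcing a square sequence, by building a thread along the way.

\begin{lemma}
\label{lemma-dist}
Forcing with $\PPP_m$ adds no $\omega_m$-sequences of ordinals.
\end{lemma}
\begin{proof}
A \textit{labeling} of $p \in \PPP_m$ is a sequence
$u = \langle u_n : n \ge m \rangle$, with $u_n \in a^p_m \cap \Lambda_n$, such
that every nonempty member of every $L^p_k$ contains exactly one $u_n$.
For labeled conditions, write $(q,v) \sqsubseteq (p,u)$ if $q \le p$ and, for
all $k$ and $n$, every member of $L^q_k$ which contains $u_n$ also contains
$v_n$. Both properties pass from the $L_k$ to the $Z_k$, so $\sqsubseteq$ is
transitive. The next two steps allow us to build a $\sqsubseteq$-descending
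sequence of length $\omega_m + 1$, below any given condition, which meets
$\aleph_m$ prescribed dense open sets. That proves the lemma.

\medskip
\textit{Successor step.} Given $(p,u)$ and $q \le p$, we find
$(r,v) \sqsubseteq (p,u)$ with $r \le q$. Fix $k \ge m$. In the space
$(L^q_k)^+$, the set $U_{a^p_k}$ is clopen, and it is partitioned by the
compact open sets $U_{u_n}$, $n \ge k$. Its complement is $\sigma$-compact,
so it too splits into countably many compact open sets. Hence there is a
continuous $\nu_k : (L^q_k)^+ \to \omega \setminus k$, with compact fibers,
such that $\nu_k(x) = n$ whenever $u_n \in x$. Choose
$v_n \in \Lambda_n \setminus a^q_n$ for $n \ge m$, and let
\[
a^r_k = a^q_k \cup \{v_n : n \ge m\}, \qquad
L^r_k = \{\emptyset\} \cup
\big\{ x \cup \{v_{\nu_k(x)}\} : x \in (L^q_k)^+ \big\} .
\]
Then $L^r_k$ is a continuous image of $L^q_k$, so it is closed. If $n \ge k$
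then $v_n \notin a^q_k$, and if $n < k$ then $v_n$ is in no member of $L^r_k$.
So $v$ is a labeling, which implies (P3), and $L^r_k \res a^q_k = L^q_k$.
Also $a^q_k$ covers $L^r_k$. Thus $r \le q$ and $(r,v) \sqsubseteq (p,u)$.
The same construction, ignoring $(p,u)$, gives a labeled extension of an
arbitrary $q$.

\medskip
\textit{Limit step.} Let $\langle (p^i,u^i) : i < \delta \rangle$ be
$\sqsubseteq$-descending, where $\delta \le \omega_m$ is a limit ordinal.
Write $a^i_k, Z^i_k$ for the sets belonging to $p^i$. Put
$b_k = \bigcup_{i < \delta} a^i_k$, so $|b_k| \le \aleph_k$, and
\[
Y_k = \{ x \subseteq b_k : \forall i < \delta \; [\, x \cap a^i_k \in Z^i_k \,] \}.
\]
By Lemma \ref{lemma-basic}(1) and compactness, $Y_k \res a^i_k = Z^i_k$.
If $x \in Y_k$ meets $a^i_k$, then $x$ contains exactly one $u^i_n$. This $n$
is at least $k$ and does not depend on $i$; call it $\nu(x)$. The function
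$\nu$ is locally constant on $Y_k^+$, so it takes finitely many values on each
$U_w$.

Choose pairwise distinct ordinals $v_n \in \Lambda_n \setminus b_n$ and
$w_{k,n} \in \Lambda_k \setminus b_k$, for $m \le k \le n < \omega$. None of
them is in a member of any $Y_l$. Let $a^r_k$ be $b_k$ together with all these
ordinals. Let $L^r_k$ consist of $\emptyset$ and, for each $n \ge k$, the
members of
\[
B_{k,n} = \big\{ x \cup \{v_n, w_{k,n}\} : x \in Y_k, \text{ and }
x = \emptyset \text{ or } \nu(x) = n \big\}.
\]
Each $B_{k,n}$ is compact, and any one ordinal occurs in $B_{k,n}$ for only
finitely many $n$. So $L^r_k$ is closed. The $w_{k,n}$ witness (P2), and $v$
is a labeling, so $r \in \PPP_m$. Since $L^r_k \res a^i_k = Z^i_k$, we have
(O1) for $r$ and $p^i$. A member of $B_{k,n}$ meets $a^i_k$ iff it contains
$u^i_n$. Therefore $(*)$ holds for $a^i_k$ and any $w$, with $s$ the set of
those $u^i_n$ for which $w$ occurs in $B_{k,n}$. This is (O2), and
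$(r,v) \sqsubseteq (p^i,u^i)$ for all $i < \delta$.
\end{proof}

Let $G$ be $\PPP$-generic over $V$, and let $G_m = \pi_m[G]$. Fix $m \ge 1$.
Then $G$ is generic over $V[G_m]$ for the quotient
\[
\QQQ = \{p \in \PPP : \pi_m(p) \in G_m\} .
\]
By Lemma \ref{lemma-dist}, in $V[G_m]$ the cardinals up to $\aleph_{m+1}$ are
unchanged and $\aleph_m^{\aleph_{m-1}} = \aleph_m$. Working there, with
$\theta$ large and regular, call $M \prec H(\theta)$ \textit{suitable} if
$\QQQ \in M$, $|M| = \aleph_m$, and $M$ is closed under
$\omega_{m-1}$-sequences. Every element of $H(\theta)$ is in a suitable $M$.
Such an $M$ contains all ordinals below $\omega_m$ and all subsets of
$\omega_{m-1}$.

The following amalgamation lemma gives both the chain condition for $\QQQ$
and property (C). It says that a condition can be copied into $M$, and that
points which are new to the copy may be given any admissible behavior on the
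coordinates outside $M$.

\begin{lemma}
\label{lemma-amal}
In $V[G_m]$, let $M$ be suitable, and let $p \le p_0$ in $\QQQ$, with
$p_0 \in M$. Put $a = a^p_{m-1}$. There is a $\bar p \le p_0$ in
$\QQQ \cap M$ with the following property. Suppose that:
\begin{itemizz}
\item[1.] $q \in \QQQ \cap M$ and $q \le \bar p$.
\item[2.] $C$ is a compact open subset of $(L^q_{m-1})^+$, all of whose
members are disjoint from $a^{\bar p}_{m-1}$.
\item[3.] $z \in Z^p_m \res a$ and $z \cap M = \emptyset$.
\end{itemizz}
Then there is an $r \le p,q$ in $\QQQ$ such that $x \cap a = z$ whenever
$x \in L^r_{m-1}$ and $x \cap a^q_{m-1} \in C$.
\end{lemma}
\begin{proof}
Fix a bijection $e$ from an ordinal $\gamma \le \omega_{m-1}$ onto $a$. Pull
back by $e$ the sets $a^p_j$ and the families $L^p_j$, for $j < m$, and the
family $Z^p_m \res a$. A family is determined by its finite restrictions, so
the resulting structure on $\gamma$ is coded by a subset of $\omega_{m-1}$,
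and it is in $M$. The restriction of $e$ to $e\iv[M]$ is also in $M$. By
elementarity, there are a $\bar p \le p_0$ in $\QQQ \cap M$ and a bijection
$\sigma$ from $a$ onto $\bar a = a^{\bar p}_{m-1}$ such that $\sigma$ is the
identity on $a \cap M$, carries $a^p_j, L^p_j$ to
$a^{\bar p}_j, L^{\bar p}_j$ for $j < m$, and carries $Z^p_m \res a$ to
$Z^{\bar p}_m \res \bar a$. Then $\sigma$ also carries $Z^p_j$ to
$Z^{\bar p}_j$ for $j < m$.

Let $q,C,z$ be given. For $j < m$ we have $a^q_j \subseteq M$. For
$x \in L^q_j$, define
\[
x^* = \begin{cases}
x \cup z & \text{if $j = m-1$ and $x \in C$,} \\
x \cup \sigma\iv[x \cap a^{\bar p}_j] & \text{otherwise.}
\end{cases}
\]
Since $\sigma$ fixes $a \cap M$ and $z \cap M = \emptyset$, all the ordinals
in $x^* \setminus x$ lie outside $M$. Thus $x^* \cap a^q_j = x$, and
$\min x^* = \min x$ if $x \ne \emptyset$. Also
$x \cap a^p_j \subseteq x \cap a^{\bar p}_j$, so that
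\[
x^* \cap a^p_j = \begin{cases}
z & \text{if $j = m-1$ and $x \in C$,} \\
\sigma\iv[x \cap a^{\bar p}_j] & \text{otherwise.}
\end{cases} \tag{$\dagger$}
\]
For $j < m$, put $a^r_j = a^p_j \cup a^q_j$ and
$L^r_j = \{x^* : x \in L^q_j\}$. As $C$ is clopen, $x \mapsto x^*$ is a
homeomorphism of $L^q_j$ onto $L^r_j$ which fixes $\emptyset$. These objects
are in $V$ by Lemma \ref{lemma-dist}. Let $\pi_m(r)$ be any member of $G_m$
below $\pi_m(p)$ and $\pi_m(q)$. Then $r$ is a diagram.

To compare $r$ with $q$ and $p$, only the indices $j < m$ need attention.
We have $r \le q$, because $L^r_j \res a^q_j = L^q_j$ and $a^q_j$ covers
$L^r_j$. By $(\dagger)$ and $q \le \bar p$, the family $L^r_j \res a^p_j$
contains $L^p_j$ and is contained in $Z^p_j$; here we use
$z \in Z^p_{m-1}$. Again by $(\dagger)$, the members of $L^r_j$ which meet
$a^p_j$ correspond to the members of $L^q_j$ which meet $a^{\bar p}_j$,
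together with those of $C$ if $j = m-1$ and $z \ne \emptyset$. This set is
closed in $(L^q_j)^+$. So $r \le p$.

Finally, for $j < m$ and $k \ge j$, both $a^p_j$ and $a^q_j$ are sealed in
$L^r_k$ by Lemma \ref{lemma-basic}(2), and hence so is their union. Thus $r$
satisfies (P3), and $r \in \QQQ$. The required property of $r$ is the first
line of $(\dagger)$.
\end{proof}

\begin{proofof}{Lemma \ref{lemma-model}}
We show that $V[G]$ works. By Lemma \ref{lemma-dist}, it has no new
$\omega$-sequences of ordinals.

\medskip
\textit{Cardinals.} Let $m \ge 1$. In $V[G_m]$, let $A$ be a maximal antichain
of $\QQQ$, and take a suitable $M$ with $A \in M$. Given $p \in A$, get
$\bar p$ from Lemma \ref{lemma-amal}, and find a $q \le \bar p$ in $M$ which
extends some $p' \in A \cap M$. Taking $C = z = \emptyset$, we see that $p$
and $p'$ are compatible, so $p = p' \in M$. Thus $\QQQ$ has the
$\aleph_{m+1}$-cc in $V[G_m]$. With Lemma \ref{lemma-dist}, this shows that
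all the $\aleph_n$ are preserved, so $\lambda$ is still $\omega_\omega$. It also
shows that, for each $m$, a set of at most $\aleph_m$ ordinals in $V[G]$ is
contained in such a set in $V$. So it suffices to check (A) and (B) for
$I \in V$.

\medskip
\textit{The space.} For finite $s \subseteq \lambda$, the set $Z^p_m \res s$ is
the same for all $p \in G$ with $s \subseteq a^p_m$, by
Lemma \ref{lemma-basic}(1). Call it $K_m(s)$; it depends only on $G_m$.
In $V[G]$, let
\[
K_m = \{ x \subseteq \lambda : x \cap s \in K_m(s)
\text{ for all finite } s \subseteq \lambda \}, \qquad K = K_0 .
\]
By compactness, $K_m \res s = K_m(s)$.

We check that this agrees with our earlier notation. Clearly $K_{m+1}$ is
contained in $K_m$, and its members miss $\Lambda_m$. Conversely, let
$x \in K_m$ miss $\Lambda_m$, and let $s$ be finite. We need
$x \cap s \in K_{m+1}(s)$, so we may assume that there is a $w \in x \cap s$.
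Take $p \in G$ with $s \subseteq a^p_m$. Some finite
$t \subseteq a^p_m \cap \Lambda_m$ meets every member of $L^p_m$ containing
$w$. A member of $Z^p_m$ which agrees with $x$ on $s \cup t$ is then not in
$L^p_m$, so it is in $Z^p_{m+1} \res a^p_m$. Hence
$x \cap s \in K_{m+1}(s)$.

\medskip
\textit{Property} (A). Given a condition, first arrange that
$I \subseteq a_m$. Then choose $w \in \Lambda_m \setminus a_m$, add $w$ to all
$a_k$ with $k \ge m$, add the point $\{w\}$ to $L_m$, and pad. The result is
an extension. So by genericity there is a $w \in \Lambda_m \setminus I$ with
$\{w\} \in K_m(s \cup \{w\})$ for all finite $s \subseteq I$. By compactness,
some $y \in K_m$ contains $w$ and misses $I$.

\medskip
\textit{Property} (B). Take $p \in G$ with $I \subseteq a^p_m$. The set
$a^p_m$ is sealed in $Z^q_m$ for every $q \le p$, so it is sealed in $K_m$
by $(*)$. The finite restrictions of $K_m \res a^p_m$ are those of $Z^p_m$.
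So Lemma \ref{lemma-basic}(3), (P2) and $(**)$ show that both $J = a^p_m$ and
$J = a^p_m \cap \Lambda_m$ are sealed in $K_m$ and have $U_J \cap K_m$
$\sigma$-compact.

\medskip
\textit{Property} (C). Let $m \ge 1$, and suppose that $F \subseteq X_{m-1}$
is not small. In $V[G_m]$, take a $\QQQ$-name $\dot F$ for $F$ and a
$p_0 \in G$ which forces this. Let $M$ be suitable, with
$\dot F, p_0 \in M$. We show that $I = M \cap \lambda$ works. So fix
$y \in K_m$ with $y \cap M = \emptyset$, fix a finite $s \subseteq \lambda$,
and put $y_0 = y \cap s$. It suffices to show that the conditions forcing
\[
\exists x \in \dot F \; [\, x \cap s = y_0 \,] \tag{$\ddagger$}
\]
are dense below $p_0$ in $\QQQ$.

Let $p \le p_0$. We may assume that $s \subseteq a = a^p_{m-1}$. For each
finite $s'$ with $s \subseteq s' \subseteq a$, the set
$Z^p_m \res s' = K_m(s')$ has a member which misses $M$ and has trace $y_0$
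on $s$, namely $y \cap s'$. By compactness in $V[G_m]$, there is a
$z \in Z^p_m \res a$ with $z \cap M = \emptyset$ and $z \cap s = y_0$.

Get $\bar p$ from Lemma \ref{lemma-amal}, and put $\bar a = a^{\bar p}_{m-1}$.
By Lemma \ref{lemma-basic}(3), $\bar p$ forces that $U_{\bar a} \cap K_{m-1}$
is small, and hence that some member of $\dot F$ misses $\bar a$. So there are
a $q \le \bar p$ and a $w \in \Lambda_{m-1} \cap a^q_{m-1}$ such that $q$
forces
\[
\exists x \in \dot F \; [\, w \in x \ \wedge\ x \cap \bar a = \emptyset \,].
\]
By elementarity, we may take $q \in M$. Since $\bar a$ is sealed in
$L^q_{m-1}$, there is a finite $t \subseteq \bar a$ such that every member of
the compact open set
\[
C = \{ x \in L^q_{m-1} : w \in x \ \wedge\ x \cap t = \emptyset \}
\]
misses $\bar a$. Let $r \le p,q$ be given by Lemma \ref{lemma-amal} for
$q,C,z$.

If $x \in Z^r_{m-1}$ contains $w$ and misses $t$, then $x \in L^r_{m-1}$ and
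$x \cap a^q_{m-1} \in C$, so $x \cap s = z \cap s = y_0$. This is a statement
about the restriction of $Z^r_{m-1}$ to the finite set $s \cup t \cup \{w\}$,
so $r$ forces it to hold of $K_{m-1}$. As $r \le q$, it follows that $r$
forces $(\ddagger)$.
\end{proofof}

CH in Theorem \ref{thm-main} can be replaced by
$\mathrm{MA} + 2^{\aleph_0} = \aleph_n$, for any $n$ with $2 \le n < \omega$.
Let $\RRR \in V$ be a ccc poset of size $\aleph_n$ forcing this statement, and
force with $\PPP_n \times \RRR$. By Lemma \ref{lemma-dist}, $\RRR$ stays ccc
after $\PPP_n$, and the final model has the same subsets of $\omega_n$ as the
extension by $\RRR$ alone. So it satisfies
$\mathrm{MA} + 2^{\aleph_0} = \aleph_n$. The proofs of (A)--(C) apply to all
levels from $n$ on. The only change is that in (C) one uses
$\QQQ \times \RRR$ and takes $\RRR \subseteq M$, so that the second coordinate
is unaffected by the copying and the amalgamation. The proof of
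Lemma \ref{lemma-properties}, started at level $n$, then shows that $K_n$
satisfies (1)--(3).

\end{document}
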